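# NEWTON NON-DEGENERACY AND THE INVERTIBILITY OF NON-CONVENIENT POLYNOMIAL MAPPINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Dias, Takeuchi and Tibăr proved that a polynomial local diffeomorphism is invertible if it is Newton non-degenerate at infinity and has convenient components. We determine when convenience can be dropped for complex and for real mappings. Over $\mathbb C$ it can be dropped in every dimension, and we classify the mappings concerned. Over $\mathbb R$ it can be dropped exactly in dimensions at most two. For mixed mappings we obtain a partial result.

*2020 Mathematics Subject Classification.* 14R15, 14M25, 14P10, 52A39.

## 1. INTRODUCTION

A polynomial mapping $F=(f_1,\dots,f_n):\mathbb A^n\to\mathbb A^n$, where $\mathbb A=\mathbb R$ or $\mathbb C$, may have no singular point and still fail to be injective. Pinchuk [Pi] showed this for $\mathbb R^2$, and Alpöge recently showed it for $\mathbb C^3$ (see [Ga]). It is therefore natural to look for conditions at infinity which restore invertibility.

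Chen, Dias, Takeuchi and Tibăr [CDTT, Theorem 1.4] gave such a condition for real, complex and mixed mappings, extending a theorem of Bivià-Ausina [Bi]. They proved that $F$ is a diffeomorphism if $\operatorname{Sing}F=\emptyset$, if $F$ is *non-degenerate at infinity* (Definition 2.1), and if every $f_j$ is *convenient*, that is, contains a pure power of each variable. Their notion of non-degeneracy was devised for non-convenient mappings, but their proof of invertibility needs convenience to obtain properness. We ask here whether non-degeneracy alone is enough.

We assume throughout that $F(0)=0$. Let $\Gamma_j$ be the convex hull of $\{0\}\cup\operatorname{supp}f_j$. Let $\operatorname{MV}(F)$ be the mixed volume of $\Gamma_1,\dots,\Gamma_n$, normalised so that $n$ standard simplices have mixed volume $1$. For a complex mapping, $\mu(F)$ denotes the number of points in a general fibre.

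**Theorem 1.1.** *Let $F:\mathbb C^n\to\mathbb C^n$ be a polynomial mapping with $\operatorname{Sing}F=\emptyset$. The following are equivalent:*

(a) *$F$ is non-degenerate at infinity;*

(b) *$\mu(F)=\operatorname{MV}(F)$;*

(c) *$\operatorname{MV}(F)=1$;*

(d) *the variables can be divided into blocks $x^{(1)},\dots,x^{(m)}$, and the components into blocks $F^{(1)},\dots,F^{(m)}$ of the same sizes, so that*
$$F^{(k)}=A_k\,x^{(k)}+b_k,\qquad \det A_k\in\mathbb C^*,$$
*where the entries of the matrix $A_k$ and of the vector $b_k$ are polynomials in $x^{(1)},\dots,x^{(k-1)}$.*

*In particular, if $F$ is non-degenerate at infinity, then it is a polynomial automorphism.*

**Corollary 1.2.** *Let $F$ be a complex polynomial mapping with $\operatorname{Sing}F=\emptyset$. If $F$ is not invertible, then $\mu(F)<\operatorname{MV}(F)$. If $F$ is non-degenerate at infinity and all its components are convenient, then $F$ is linear.*

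Thus, in the complex case, the convenience hypothesis of [CDTT] admits only linear mappings. Over the reals the answer depends on the dimension.

**Theorem 1.3.** (a) *Let $n\le2$. A polynomial mapping $F:\mathbb R^n\to\mathbb R^n$ which is non-degenerate at infinity and has $\operatorname{Sing}F=\emptyset$ is a global diffeomorphism.*

(b) *For every $n\ge3$ there is a non-injective polynomial mapping $F:\mathbb R^n\to\mathbb R^n$ which is non-degenerate at infinity and has $\operatorname{Sing}F=\emptyset$.*

The mapping in (b) is explicit. It is even *zero-free at infinity*, meaning that all the varieties occurring in the definition of non-degeneracy are empty. Non-degenerate mappings with convenient components also have this property (Remark 2.2). In the mixed setting, unlike the real one, this property suffices.

**Theorem 1.4.** *A mixed polynomial mapping $F:\mathbb C^n\to\mathbb C^n$ which is zero-free at infinity and has $\operatorname{Sing}F=\emptyset$ is a global diffeomorphism.*

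We have not been able to decide whether "zero-free" can be replaced by "non-degenerate" in Theorem 1.4.

Let us compare these statements with other work. El Hilany described the non-properness set in terms of Newton polytopes [EH1], and observed that the Jacobian conjecture holds when the mixed volume is one [EH2, §4]. Esterov and Gusev classified the tuples of polytopes of mixed volume one [EG], and the block structure in (d) is of the kind they found. The new point of Theorem 1.1 is that non-degeneracy *forces* the mixed volume to be one. We deduce this from Khovanskii's Euler–Jacobi formula [Kh]. Other recent complex results concern generic mappings of given degrees [Ps], and mappings whose Jacobian stays constant when the linear terms are rescaled independently [Ya]. The real criteria of [CGM], [TC] and [HLT] use principal parts for positive weights, or auxiliary vector fields. In our setting the difficulty comes from weight vectors whose entries are not all of the same sign.

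After the preliminaries of §2, we prove Theorem 1.1 in §3, Theorem 1.3 in §§4–5, and Theorem 1.4 in §6.

## 2. INITIAL FORMS AND ASYMPTOTIC ARCS

Let $f\neq0$ be a polynomial and let $p\in\mathbb Z^n$. We put
$$d_p(f)=\min\{\langle p,\nu\rangle\mid \nu\in\operatorname{supp}f\}.$$
The *initial form* $f_p$ is the sum of the terms of $f$ at which this minimum is attained. A *mixed* polynomial is a polynomial in $z$ and $\bar z$; its monomial $z^\nu\bar z^{\nu'}$ is given the exponent $\nu+\nu'$. In all settings $(fg)_p=f_pg_p$.

For a mapping $F=(f_1,\dots,f_n)$ we write $f_{j,p}=(f_j)_p$ and
$$I_p=\{j\mid d_p(f_j)<0\},\qquad J_p=\{j\mid d_p(f_j)>0\},$$
$$G_p=\{x\in(\mathbb A^*)^n\mid f_{j,p}(x)=0\text{ for all }j\in I_p\}.$$

**Definition 2.1.** The mapping $F$ is *non-degenerate at infinity* if, for every $p$ with $I_p\ne\emptyset$ and $J_p=\emptyset$, the mapping $(f_{j,p})_{j\in I_p}$ is a submersion at each point of $G_p$. It is *zero-free at infinity* if $G_p=\emptyset$ for every such $p$.

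The first notion is [CDTT, Definition 3.4], written with weight vectors instead of cones. Note that $I_p\neq\emptyset$ implies $\min_i p_i<0$.

REMARK 2.2. The set $G_p$ is invariant under the action $x\mapsto(t^{p_1}x_1,\dots,t^{p_n}x_n)$, $t>0$. It therefore has no isolated points when $p\ne0$. Hence, if $F$ is non-degenerate and $I_p=\{1,\dots,n\}$, then $G_p=\emptyset$. If all the components are convenient, every non-empty $I_p$ equals $\{1,\dots,n\}$. In that case non-degenerate implies zero-free.

An *asymptotic arc with limit $c$* is a path $\phi:\,]0,\varepsilon[\,\to\mathbb A^n$, given by convergent Laurent series, such that $\|\phi(t)\|\to\infty$ and $F(\phi(t))\to c$ as $t\to0$. By the Curve Selection Lemma at infinity, the limits of asymptotic arcs are exactly the points at which $F$ is not proper.

**Lemma 2.3.** *Let $\phi$ be an asymptotic arc with limit $c$. If $\phi_i\not\equiv0$, let $a_it^{p_i}$ be its leading term. Otherwise put $a_i=1$ and $p_i=N$, with $N$ large. Then $\min_ip_i<0$, $a\in G_p$, and $c_j=0$ for all $j\in J_p$.*

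*Proof.* For large $N$, replacing the zero coordinates of $\phi$ by $t^N$ does not change the limit of $F\circ\phi$. After this replacement,
$$f_j(\phi(t))=f_{j,p}(a)\,t^{d_p(f_j)}+\text{higher order terms}.$$
The assertions follow by letting $t\to0$. □

If $F$ is real or complex and $\operatorname{Sing}F=\emptyset$, some term in the expansion of $\det dF(0)$ is non-zero. After renumbering the components, we may then assume that
$$f_j\text{ contains the monomial }x_j,\qquad j=1,\dots,n.\tag{1}$$

## 3. PROOF OF THEOREM 1.1 AND ITS COROLLARY

Let $g=(g_1,\dots,g_n)$ be complex polynomials whose supports have convex hulls $\Gamma_1,\dots,\Gamma_n$, with $\Gamma=\Gamma_1+\dots+\Gamma_n$ of dimension $n$. One says that $g$ satisfies *Bernstein's condition* if, for every $p\neq0$, the forms $g_{1,p},\dots,g_{n,p}$ have no common zero in $(\mathbb C^*)^n$. We use three classical results. The first two are also recalled in [VY, §1].

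**(B)** [Be] Bernstein's condition holds for generic coefficients with given supports. When it holds, $g$ has exactly $\operatorname{MV}(\Gamma_1,\dots,\Gamma_n)$ zeros in $(\mathbb C^*)^n$, counted with multiplicity.

**(EJ)** [Kh] Suppose that Bernstein's condition holds and that these zeros are simple. Then, for every lattice point $\nu$ in the interior of $\Gamma$,
$$\sum_{a\in(\mathbb C^*)^n,\ g(a)=0}\frac{a^\nu}{a_1\cdots a_n\,\det dg(a)}=0 .$$

**(P)** [Sc, Theorem 5.3.1] Let $\{1,\dots,n\}=S\sqcup B$, and let $\pi:\mathbb R^n\to\mathbb R^B$ be the projection. If $\Gamma_j\subset\mathbb R^S$ for all $j\in S$, then
$$\operatorname{MV}(\Gamma_1,\dots,\Gamma_n)=\operatorname{MV}\big((\Gamma_j)_{j\in S}\big)\cdot\operatorname{MV}\big((\pi\Gamma_j)_{j\in B}\big).$$

Let $F$ be as in Theorem 1.1, normalised by (1). Then $\det dF$ is a non-zero constant and $\Gamma$ contains the unit cube. For general $c\in(\mathbb C^*)^n$, the system $F-c$ has Newton polytopes $\Gamma_j$ and has $\mu(F)\geq1$ zeros. These zeros are simple, and they lie in $(\mathbb C^*)^n$ because the image of the coordinate hyperplanes has dimension less than $n$. They persist under small changes of the coefficients, so (B) gives
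$$1\le\mu(F)\le\operatorname{MV}(F).$$
In particular, **(c) implies (b)**.

**3.1. (a) implies (b).** Fix $p\ne0$ and let $c\in(\mathbb C^*)^n$. If $J_p\neq\emptyset$, one of the initial forms of $F-c$ is a non-zero constant. If $J_p=\emptyset$, their common zeros in the torus are the points $x\in G_p$ such that $f_{j,p}(x)=c_j$ for all $j\notin I_p$.

In the second case $G_p$ is empty or has dimension $n-|I_p|$, by (a). The mapping
$$(f_{j,p})_{j\notin I_p}:G_p\to\mathbb C^{\,n-|I_p|}$$
has components of $p$-degree zero. It is therefore constant on the one-dimensional orbits of the $\mathbb C^*$-action with weights $p$, and so it is not dominant. Hence there is no common zero for general $c$.

Only finitely many initial systems occur as $p$ varies. So $F-c$ satisfies Bernstein's condition for general $c$, and (B) gives (b).

**3.2. (b) implies (c) and (d).** The main step is the following lemma.

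**Lemma 3.1.** *If $\mu(F)=\operatorname{MV}(F)$, there is a non-zero $w\in\mathbb R_{\ge0}^n$ such that $\langle w,\nu\rangle\le w_j$ for all $j$ and all $\nu\in\Gamma_j$.*

*Proof.* Suppose that $\mathbf 1=(1,\dots,1)$ is an interior point of $\Gamma$. Take a general $c$, and approximate $F-c$ by systems $g$ which have the same supports and satisfy Bernstein's condition. Each zero of $F-c$ deforms to a simple zero of $g$. By (B) and the hypothesis, $g$ has no other zeros in the torus. Applying (EJ) with $\nu=\mathbf 1$ and passing to the limit, we get
$$0=\sum_{a\in F^{-1}(c)}\frac1{\det dF(a)}=\frac{\mu(F)}{\det dF},$$
which is absurd.

Hence there is $w\ne0$ such that
$$\sum_j\max_{\nu\in\Gamma_j}\langle w,\nu\rangle=\max_{\nu\in\Gamma}\langle w,\nu\rangle\le\langle w,\mathbf 1\rangle=\sum_jw_j .$$
By (1), $\Gamma_j$ contains $0$ and the basis vector $e_j$. So the $j$-th term on the left is at least $\max(0,w_j)$. It follows that this term equals $w_j$ and that $w_j\ge0$. □

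We now argue by induction on $n$. Let $B$ be the set of indices at which $w_j$ is maximal, and let $S$ be its complement. By the lemma, the $f_j$ with $j\in S$ do not involve the variables $x_B$, and those with $j\in B$ have degree at most one in $x_B$. Thus
$$F=\big(F_S(x_S),\ A(x_S)\,x_B+b(x_S)\big).$$
Since $\det dF=\det dF_S\cdot\det A$, both factors are non-zero constants.

For $j\in B$, the polytope $\pi\Gamma_j$ contains the segment $[0,e_j]$ and is contained in the standard simplex of $\mathbb R^B$. By monotonicity, these polytopes have mixed volume $1$. If $S=\emptyset$, this proves (c) and (d). Otherwise $\mu(F_S)=\mu(F)$, and (P) gives $\operatorname{MV}(F_S)=\operatorname{MV}(F)$. So $F_S$ satisfies (b), and the induction hypothesis yields (c) and (d).

**3.3. (d) implies (a).** Let $I_p\ne\emptyset$. Let $x^{(k)}$ be the first block containing a variable of negative weight, and let $d<0$ be the least weight in this block. All monomials of $F^{(k)}$ have $p$-degree at least $d$.

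The part of degree $d$ of $F^{(k)}$ is $A_k(\hat x)\,\hat x^{(k)}$. Here $\hat x$ is obtained by setting to zero the variables of positive weight in the earlier blocks, and the variables of weight greater than $d$ in the $k$-th block. For $x\in(\mathbb C^*)^n$ we have $\hat x^{(k)}\neq0$, and $A_k(\hat x)$ is invertible. So some component $f_j$ of $F^{(k)}$ has $d_p(f_j)=d$ and $f_{j,p}(x)\ne0$. Hence $G_p=\emptyset$.

Finally, a mapping of the form (d) has a polynomial inverse, computed block by block. This completes the proof of Theorem 1.1. □

**3.4. Proof of Corollary 1.2.** The first assertion follows from Theorem 1.1 and the inequality $\mu(F)\le\operatorname{MV}(F)$. For the second, a convenient component of $F^{(1)}$ involves every variable. So there is only one block in (d). □

## 4. REAL MAPPINGS OF THE PLANE

Here and in §6 we use the theorem of Białynicki-Birula and Rosenlicht [BR]: an injective polynomial mapping $\mathbb R^n\to\mathbb R^n$ is surjective. It therefore suffices to prove injectivity, which is clear for $n=1$.

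Let $F=(f,g):\mathbb R^2\to\mathbb R^2$ satisfy the hypotheses of Theorem 1.3(a). By (1), we may assume that $f$ contains $x$ and that $g$ contains $y$.

Consider an asymptotic arc, with $p$ as in Lemma 2.3. Since $G_p\ne\emptyset$, Remark 2.2 gives $I_p\neq\{1,2\}$. On the other hand, $p_i<0$ implies $i\in I_p$. So exactly one of $p_1,p_2$ is negative. We call the arc *horizontal* if $p_1<0$, and *vertical* if $p_2<0$.

**Lemma 4.1.** *Let $\phi$ be a horizontal arc with limit $(c_1,c_2)$. Then:*

(i) *$g(x,0)\equiv0$;*

(ii) *$c_2$ belongs to a finite set depending only on $F$;*

(iii) *if $c_2\ne0$, then $\phi(t)$ lies, for small $t$, in an open set $W$ with two properties. First, $g\ne c_2$ on $W$. Second, from each point of $W$ one can go to infinity along a level curve of $f$, with $g$ tending monotonically to $c_2$.*

*The symmetric statements hold for vertical arcs.*

*Proof.* We have $I_p=\{1\}$, so $d_p(g)\ge0$. As $p_1<0$, the polynomial $g$ contains no pure power of $x$. This proves (i).

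Assume that $c_2\neq0$. By (i), the arc lies in $(\mathbb R^*)^2$ for small $t$. By Lemma 2.3, $d_p(g)=0$ and $J_p=\emptyset$. In particular $p$ is orthogonal to a non-zero exponent of $g$. So the primitive vector $e$ in the direction of $p$ belongs to a finite set.

Complete $e$ to a basis $e,e'$ of $\mathbb Z^2$, and introduce coordinates $(\rho,u)$ on $(\mathbb R^*)^2$ by
$$x=\rho^{e_1}u^{e'_1},\qquad y=\rho^{e_2}u^{e_2'}.$$
Along the arc, $\rho\to0$ with constant sign and $u\to u_0\ne0$. Moreover
$$f=\rho^{-d}\tilde f(\rho,u),\qquad g=\tilde g(\rho,u),$$
where $d>0$, $\tilde f,\tilde g\in\mathbb R[\rho,u^{\pm1}]$ and $f_p=\rho^{-d}\tilde f(0,u)$. Since $f$ is bounded on the arc, $u_0$ is a root of the non-zero Laurent polynomial $\tilde f(0,\cdot)$. As $c_2=\tilde g(0,u_0)$, this proves (ii).

By non-degeneracy, the root $u_0$ is simple. The implicit function theorem solves the equation $\tilde f(\rho,u)=\rho^dw$ near $(\rho,u,w)=(0,u_0,c_1)$ as $u=u(\rho,w)$, with $u(0,w)=u_0$. Restrict $(\rho,w)$ to a small open rectangle adjacent to $\{\rho=0\}$, on the side where the arc lies, with $w$ near $c_1$. Then $(\rho,w)\mapsto(\rho,u(\rho,w))$ parametrises an open set $W$ containing the end of the arc, and $(\rho,f)$ are coordinates on $W$.

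Since $F$ is a local diffeomorphism, $\partial g/\partial\rho\ne0$ in these coordinates. As $\rho\to0$ with $f$ fixed, we have $|x|\to\infty$ and $g\to c_2$. The convergence is strictly monotone, and (iii) follows. □

**4.1. Proof of Theorem 1.3(a).** As is usual in this subject (see [HLT] and its references), we pull back vector fields by $F$. Define $\xi$ and $\eta$ by $dF(\xi)=(1,0)$ and $dF(\eta)=(0,1)$. The maximal trajectories of $\eta$ are the connected components of the level curves of $f$, and they are parametrised by $g$.

Let $L$ be the maximal $\xi$-trajectory through the origin. For $P\in L$, let $V(P)$ be the image under $g$ of the maximal $\eta$-trajectory through $P$. It is an open interval containing $0$. We claim that $\beta(P)=\sup V(P)\in\,]0,\infty]$ is constant on $L$.

Suppose that $\beta(P)<\infty$. The forward trajectory of $P$ is semi-algebraic and leaves every compact set. Its end is therefore an asymptotic arc with limit $(f(P),\beta(P))$. This arc cannot be vertical:

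- If $f(P)\ne0$, a vertical arc would contradict the symmetric form of (iii), because $f$ is constant on it.
- If $f(P)=0$, then $P=0$. By the symmetric form of (i), the trajectory would be the $y$-axis. On this axis $g$ is a polynomial without critical points, so we would have $V(0)=\mathbb R$.

So the arc is horizontal, and (iii) applies with $c_2=\beta(P)$. For $P'\in L$ near $P$, the trajectory of $P'$ meets $W$ at a point where $g<c_2$. It then goes to infinity with $g\to c_2$, so $\beta(P')=\beta(P)$.

Suppose now that $\beta(P)=\infty$. The function $\beta$ is lower semicontinuous, being an existence time, and by (ii) it takes only finitely many finite values. Hence $\beta=\infty$ near $P$. Thus $\beta$ is locally constant, and the claim follows.

The same argument applies to $\inf V(P)$. So $V(P)=V(0)$ for all $P\in L$. The two flows therefore define a continuous section of $F$ over the rectangle $R=f(L)\times V(0)$. This section sends $0$ to $0$, and its image $\Omega$ is a union of maximal $\eta$-trajectories.

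Exchanging the roles of $\xi$ and $\eta$ gives a section over the same rectangle whose image is a union of maximal $\xi$-trajectories. The two sections agree at $0$, hence on all of $R$. So $\Omega$ is invariant under both flows. Any two points of $\mathbb R^2$ are joined by finitely many pieces of trajectories of $\xi$ and $\eta$. Therefore $\Omega=\mathbb R^2$, and $F$ is injective. □

## 5. A COUNTEREXAMPLE IN DIMENSION THREE

Define polynomials in two variables $u,v$ by
$$\sigma=1+u+u^2,\qquad \delta=\tfrac13(1+\sigma+\sigma^2),\qquad \tau=u\delta,$$
$$r=1+u+\delta v,\qquad s=1+ur=\sigma+\tau v,$$
$$h=1+u+\sigma^2v+\sigma\tau v^2+\tfrac13\tau^2v^3 .$$
Since $\sigma^3-1=3\tau(1+u)$, we have
$$3\tau h=s^3-1,\qquad\text{or equivalently}\qquad 3\delta h=r\,(1+s+s^2).\tag{2}$$
Also $\delta>0$ on $\mathbb R$. From $3\tau=3u+3u^2+4u^3+2u^4+u^5$ we get
$$3\tau'=3(1+u)^2+u^2(9+8u+5u^2)>0.\tag{3}$$
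Put
$$\kappa=\tau-3h(s-h),\qquad\lambda=(s-h)(s-2h).$$
At $u=v=0$ we have $s=h=1$ and $\tau=0$, so $\kappa$ and $\lambda$ vanish there. Hence
$$F(x,y,z)=\Big(x\,h(xy,xz),\ \frac{\kappa(xy,xz)}{x},\ \frac{\lambda(xy,xz)}{x}\Big)\tag{4}$$
is a polynomial mapping $\mathbb R^3\to\mathbb R^3$ with $F(0)=0$.

The shape of (4) is a variant of the classical homogenisation of a polynomial mapping (cf. [BCW]). Like Alpöge's mapping, $F$ is equivariant for weights of both signs. Up to a real linear isomorphism, $(h\kappa,h\lambda)$ equals $\omega^3-1$, where $\omega=s+(e^{2\pi i/3}-1)h$. Relation (2) keeps $\omega$ away from the critical point $0$.

**Proposition 5.1.** *The mapping (4) has positive Jacobian determinant and is not injective.*

*Proof.* By (2),
$$h\kappa=C_1(s,h)-\tfrac13,\qquad h\lambda=C_2(s,h),\tag{5}$$
where
$$C_1=\tfrac13s^3-3sh^2+3h^3,\qquad C_2=h(s-h)(s-2h).$$
The Jacobian determinant of $(C_1,C_2)$ with respect to $(s,h)$ is
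$$(s^2-3h^2)(s^2-6sh+6h^2)+3(2sh-3h^2)^2=Q^2,\qquad Q:=s^2-3sh+3h^2 .$$
Differentiating (2) gives $\tau\,dh+h\tau'du=s^2ds$. We take the exterior product with $ds$ and use $du\wedge ds=\tau\,du\wedge dv$. This gives $ds\wedge dh=h\tau'\,du\wedge dv$.

Now substitute $u=xy$ and $v=xz$. Since $f_1f_2=h\kappa$ and $f_1f_3=h\lambda$, we obtain
$$\begin{aligned}f_1^2\,df_1\wedge df_2\wedge df_3&=df_1\wedge d(h\kappa)\wedge d(h\lambda)\\&=h^2\tau'Q^2\,dx\wedge du\wedge dv\\&=f_1^2\,\tau'Q^2\,dx\wedge dy\wedge dz .\end{aligned}$$
Thus $\det dF=\tau'Q^2$ as polynomials. The quadratic form $Q$ is positive definite, and by (2) the functions $s$ and $h$ have no common zero. Together with (3), this gives $\det dF>0$.

Let $u_1$ be the real solution of $\tau(u_1)=3$, and let $v_1=-(2+\sigma(u_1))/3$. At $(u_1,v_1)$ we have $s=-2$, hence $h=-1$ by (2), and so $\kappa=\lambda=0$. Therefore
$$F(-1,-u_1,-v_1)=(1,0,0)=F(1,0,0).\qquad\square$$

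**Proposition 5.2.** *The mapping (4) is zero-free at infinity.*

*Proof.* Let $p\in\mathbb Z^3$ satisfy $I_p\ne\emptyset$ and $J_p=\emptyset$. Give $(u,v)$ the weights $q=(p_1+p_2,\,p_1+p_3)$. The functions $(x,u,v)$ are monomial coordinates on $(\mathbb R^*)^3$. The initial forms of $f_1,f_2,f_3$ are $xh_q$, $\kappa_q/x$, $\lambda_q/x$, and their degrees are
$$p_1+d_q(h),\qquad d_q(\kappa)-p_1,\qquad d_q(\lambda)-p_1.\tag{6}$$
These three numbers are $\le0$, and they are not all zero.

If $q_1,q_2\ge0$, then $d_q(h)=0$ and $d_q(\kappa),d_q(\lambda)\ge0$. This forces $p_1=0$ and makes all three numbers in (6) zero, which is excluded. So $q$ has a negative entry. Since $h$ contains the monomials $u$ and $v$, we get $d_q(h)<0$.

*Case 1: $q=(-k,3k)$ with $k>0$.* The degrees $d_q$ of $r,s,\tau$ are $-k,-2k,-5k$ respectively, and $d_q(h)=-k$ by (2). Hence $\kappa_q=u^5/3$ and
$$d_q(\kappa)=-5k<-4k=d_q(\lambda).$$
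By (6), $d_p(f_2)<d_p(f_3)\le0$. So $2\in I_p$ and $f_{2,p}$ is a monomial. Thus $G_p=\emptyset$.

*Case 2: $q$ is not of this form.* If $q_1<0$, then $r_q$ is $u$ or $u^4v/3$. If $q_1\ge0$, then $q_2<0$ and $r_q$ is $v$ or $\delta v$. In each case $r_q$ has no zero in $(\mathbb R^*)^2$.

The initial form of $1+s+s^2=3+3ur+(ur)^2$ is $3$, or $(ur_q)^2$, or $3+3ur_q+(ur_q)^2$. None of these vanishes on $(\mathbb R^*)^2$. By (2), neither does $h_q$. So $G_p=\emptyset$ if $1\in I_p$.

It remains to treat $1\notin I_p$. Then $p_1=-d_q(h)$, and so
$$d_p(f_2)=d_q(h\kappa),\qquad d_p(f_3)=d_q(h\lambda).$$
Let $d=\min(d_q(s),d_q(h))<0$, and let $s^*,h^*$ be the parts of $s,h$ of $q$-degree $d$. Either $h^*=h_q$ or $s^*=s_q=ur_q$. Hence $(s^*,h^*)\ne(0,0)$ at every point of $(\mathbb R^*)^2$.

The forms $C_1$ and $C_2$ have no common non-trivial zero, because
$$C_1(1,0)=C_1(1,1)=\tfrac13,\qquad C_1(2,1)=-\tfrac13.$$
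So at any given point of the torus, $C_i(s^*,h^*)\neq0$ for some $i\in\{1,2\}$. By (5), $C_i(s^*,h^*)$ is then the initial form of $h\kappa$ (if $i=1$) or of $h\lambda$ (if $i=2$), and its degree is $3d<0$. Thus $i+1\in I_p$, and $f_{i+1,p}$ does not vanish at the given point. Again $G_p=\emptyset$. □

**5.1. Proof of Theorem 1.3(b).** The two propositions settle the case $n=3$. For $n>3$, take the product of (4) with the identity of $\mathbb R^{n-3}$. If $J_p=\emptyset$, then $p_i\le0$ for all $i>3$. If one of these weights is negative, the equations of $G_p$ include $x_i=0$, so $G_p=\emptyset$. If they are all zero, Proposition 5.2 applies. □

## 6. MIXED MAPPINGS AND AN EXAMPLE

**6.1. Proof of Theorem 1.4.** Put $T=(\mathbb C^*)^n$. Suppose that an asymptotic arc has its limit in $T$. Lemma 2.3 gives a vector $p$ with $J_p=\emptyset$, $G_p\ne\emptyset$ and $p_i<0$ for some $i$. Since $dF(0)$ is invertible, some component contains $z_i$ or $\bar z_i$, so $I_p\ne\emptyset$. This contradicts the hypothesis. Hence $F$ is proper over $T$, and $F^{-1}(T)\to T$ is a finite covering.

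The complement of $F^{-1}(T)$ is the union of the closed submanifolds $\{f_j=0\}$, which have real codimension two. So $F^{-1}(T)$ is connected.

The local inverse of $F$ at the origin gives a section of the covering over $D\cap T$, where $D$ is a small polydisc centred at $0$. Since $\pi_1(D\cap T)\to\pi_1(T)$ is surjective, the covering has a single sheet.

Suppose that two distinct points had the same image. They would have disjoint neighbourhoods whose images share a non-empty open set, and this set would meet $T$. That is impossible, so $F$ is injective. It is surjective by [BR]. □

REMARK 6.1. The first paragraph of this proof also applies to the real mapping (4). That mapping is therefore proper over the complement of the coordinate planes. The rest of the proof fails over $\mathbb R$, because these planes disconnect the target.

EXAMPLE 6.2. Let $F:\mathbb A^2\to\mathbb A^2$ be given by
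$$F(x_1,x_2)=\big(1+|x_1x_2|^2\big)\,(x_1,x_2).$$
It is a real mapping for $\mathbb A=\mathbb R$ and a mixed one for $\mathbb A=\mathbb C$. With $N=\dim_{\mathbb R}\mathbb A^2$, its real Jacobian determinant is
$$(1+|x_1x_2|^2)^{N-1}(1+5|x_1x_2|^2)>0.$$
No initial form of a component vanishes on the torus, so $F$ is zero-free at infinity. Neither component is convenient. Thus Theorems 1.3(a) and 1.4 strictly extend the corresponding cases of the Newton criterion in [CDTT].
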